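\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Differential codimensions and idempotent ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite dimensional associative algebra over a field of characteristic zero, and let a Lie algebra $L$ act on $A$ by derivations. A theorem of Rizzo, conjectured by Gordienko and Kochetov, states that the differential PI-exponent $\exp^L(A)$ equals the ordinary one.

We give a short proof by counting the substitutions of basis elements on which a differential monomial can be non-zero. The proof assumes no result on differential identities, not even the existence of $\exp^L(A)$. As an application, over an algebraically closed field we recover the characterization of polynomial growth for solvable $L$.
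\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field of characteristic zero and $A$ an associative $F$-algebra. The $n$th codimension $c_n(A)$ is the dimension of the space of multilinear polynomials in $n$ variables, taken modulo the identities of $A$. If $A$ satisfies a non-trivial identity, these numbers grow at most exponentially by a theorem of Regev \cite{Regev}. Giambruno and Zaicev \cite{GZ98,GZ99} then showed that $\exp(A)=\lim_{n\to\infty}\sqrt[n]{c_n(A)}$ exists and is an integer. For a finite dimensional algebra they expressed it in terms of the Wedderburn--Malcev decomposition.

Suppose now that $A$ is finite dimensional and that a Lie algebra $L$ acts on it by derivations. Allowing derivatives of the variables leads to the differential codimensions $c_n^L(A)\geq c_n(A)$. Gordienko \cite{Gor} proved that $\exp^L(A)=\lim_{n\to\infty}\sqrt[n]{c_n^L(A)}$ also exists and is an integer. Gordienko and Kochetov \cite{GK} conjectured that the two exponents are equal, and verified this for finite dimensional semisimple $L$. The case of exponent one was treated in \cite{RSV}, and Rizzo settled the conjecture in general.

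\begin{theorem}[{\cite[Theorem 3.7]{Riz}}]\label{main}
Let $L$ be any Lie algebra over a field $F$ of characteristic zero, acting by derivations on a finite dimensional associative $F$-algebra $A$. Then $\exp^L(A)$ exists and
\[
\exp^L(A)=\exp(A).
\]
\end{theorem}

The proof in \cite{Riz}, which is the only earlier one we know, compares the Giambruno--Zaicev formula for $\exp(A)$ with Gordienko's formula for $\exp^L(A)$. The latter rests on $S_n$-cocharacters, a polynomial bound for their multiplicities, and a construction of multialternating polynomials. The comparison itself uses Hochschild's decomposition of a derivation, the simplicity of $L$-simple algebras, and an induction in the enveloping algebra of $L$.

The proof given here uses none of these. Apart from the Wedderburn--Malcev decomposition, it quotes only the formula for the ordinary exponent, in which no derivations appear. The obstacle to be overcome is that a simple component $B_i$ of $A$ need not be $L$-invariant. However, the ideal $AB_iA$ equals its own square, so it is invariant under every derivation. It follows that a non-zero evaluation of a differential monomial obeys the same restrictions on radical and simple components as an ordinary one. Counting the evaluations that obey them gives $c_n^L(A)\leq Cn^q\exp(A)^n$ for large $n$, and the theorem follows.

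The ingredients have precedents. The invariance of idempotent ideals is folklore. Its germ, the Leibniz rule applied to $b=eb$ with $e$ the unit of $B_i$, drives the induction in \cite[Lemma 3.3]{Riz}. Substitutions from a basis adapted to the decomposition of $A$ are used in \cite[Lemma 1]{Gor} to restrict the cocharacter. Bounding codimensions by counting substitutions is also a known device: see \cite[Section 7]{GK} for the basic estimate $(\dim A)^{n+1}$, and \cite{AGL} and \cite[Section 4]{BMR} for versions with generic elements, for graded and generalized identities. Our contribution is to observe that the ideals $AB_iA$ make this count apply to derivations and give the ordinary exponent directly.

Section~\ref{prelim} fixes the notation, and Section~\ref{proof} contains the proof of Theorem~\ref{main}. In \cite{Riz} the theorem is applied to characterize polynomial growth when $L$ is solvable. In Section~\ref{application} we shorten that application over algebraically closed fields, and show that some hypothesis on the field is needed for it.

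\section{Preliminaries}\label{prelim}

From now on $F$ has characteristic zero and $A$ is a finite dimensional associative $F$-algebra, possibly without unit. We assume that $A$ is an \emph{$L$-algebra}, that is, a Lie homomorphism $L\to\Der(A)$ is given. The action is written exponentially, so that $(ab)^\delta=a^\delta b+ab^\delta$ for $\delta\in L$. It extends to the universal enveloping algebra $U(L)$. Since $U(L)$ is generated by $1$ and $L$, every $L$-invariant subspace is $U(L)$-invariant. An $L$-invariant ideal is called an \emph{$L$-ideal}.

The space $P_n^L$ of multilinear differential polynomials is spanned by the monomials
\[
x_{\sigma(1)}^{u_1}\cdots x_{\sigma(n)}^{u_n},\qquad \sigma\in S_n,\quad u_1,\dots,u_n\in U(L),
\]
where the symbol $x^u$ is linear in $u$. Evaluation on $A$ defines a linear map
\begin{equation}\label{ev}
P_n^L\longrightarrow\Hom_F(A^{\otimes n},A).
\end{equation}
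Its kernel is $P_n^L\cap\Id^L(A)$, where $\Id^L(A)$ is the ideal of differential identities of $A$. Its rank is the \emph{$n$th differential codimension} $c_n^L(A)$. Using only the monomials with all $u_i=1$ gives $c_n(A)$, so $c_n(A)\leq c_n^L(A)$.

If we tensor $A$ and $L$ with a field $K\supseteq F$, the map \eqref{ev} is tensored with $K$ and keeps its rank. Hence neither $c_n^L(A)$ nor $c_n(A)$ changes under extension of the base field.

For $F$ algebraically closed, fix a Wedderburn--Malcev decomposition \cite[Theorem 3.4.3]{GZbook}
\begin{equation}\label{WM}
A=B_1\oplus\dots\oplus B_k\oplus J\qquad\text{(direct sum of subspaces)}.
\end{equation}
Here the Jacobson radical $J$ is the largest nilpotent ideal of $A$, each $B_i$ is a subalgebra isomorphic to a full matrix algebra, and $B_iB_j=0$ for $i\neq j$. A sum $B_{i_1}\oplus\dots\oplus B_{i_r}$ of $r\geq1$ distinct components is \emph{admissible} if, for some ordering of its summands,
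\[
B_{i_1}JB_{i_2}J\cdots JB_{i_r}\neq0.
\]

\begin{theorem}[{\cite{GZ98}, \cite[Section 6.2]{GZbook}}]\label{GZ}
Let $A$ be a finite dimensional associative algebra over an algebraically closed field of characteristic zero. Then $\exp(A)=\lim_{n\to\infty}\sqrt[n]{c_n(A)}$ exists. It is the largest dimension of an admissible subalgebra, or $0$ if $A$ is nilpotent.
\end{theorem}

\section{Invariant ideals and differential codimensions}\label{proof}

We first find $L$-ideals containing the summands of \eqref{WM}. The invariance of the radical is classical \cite[Theorem 4.2]{Hoch}, and we include the standard argument.

\begin{lemma}\label{ideals}
In the decomposition \eqref{WM}, $J$ is an $L$-ideal, and $I_i=AB_iA$ is an $L$-ideal containing $B_i$ for each $i$.
\end{lemma}

\begin{proof}
Let $\delta\in L$. Since $B_i$ has a unit, $B_i=B_i^3\subseteq I_i$ and $I_i=(AB_i)(B_iA)\subseteq I_i^2$. By the Leibniz rule,
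\[
I_i^\delta\subseteq(I_i^2)^\delta\subseteq AI_i+I_iA\subseteq I_i.
\]

The subspace $M=J+J^\delta$ is an ideal, because $aj^\delta=(aj)^\delta-a^\delta j$ and $j^\delta a=(ja)^\delta-ja^\delta$. Let $J^m=0$. For $j_1,\dots,j_m\in J$ we have
\[
0=(j_1\cdots j_m)^{\delta^m}\equiv m!\,j_1^\delta\cdots j_m^\delta\pmod J,
\]
since every other term of the Leibniz expansion has an undifferentiated factor. As $m!\neq0$ in $F$, we get $M^m\subseteq J$. Thus $M$ is nilpotent, and so $M=J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $F$ is algebraically closed. Put $d=\exp(A)$, choose $q\geq0$ with $J^{q+1}=0$, and let $n>q$. Let $\mathcal B$ be a basis of $A$ that is a union of bases of $B_1,\dots,B_k$ and $J$. Let $\Omega\subseteq\mathcal B^n$ be the set of $n$-tuples on which at least one monomial of $P_n^L$ is non-zero. A map in the image of \eqref{ev} vanishes on $\mathcal B^n\setminus\Omega$, so it is determined by its values on $\Omega$. Therefore
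\begin{equation}\label{support}
c_n^L(A)\leq|\Omega|\,\dim A.
\end{equation}

Take $(a_1,\dots,a_n)\in\Omega$, say
\[
w=a_{\sigma(1)}^{u_1}\cdots a_{\sigma(n)}^{u_n}\neq0.
\]
Since $J$ is an $L$-ideal and $J^{q+1}=0$, at most $q$ of the entries $a_s$ lie in $J$. Let $B_{i_1},\dots,B_{i_r}$ be the distinct components containing the other entries, listed in order of first appearance in $w$. Here $r\geq1$ because $n>q$. By Lemma~\ref{ideals}, a factor $a_s^u$ with $a_s\in B_i$ lies in $I_i$. Single out the first such factor for each component, and absorb all remaining factors into these ideals. This gives
\[
0\neq w\in I_{i_1}I_{i_2}\cdots I_{i_r}\subseteq AB_{i_1}AB_{i_2}A\cdots AB_{i_r}A.
\]
By \eqref{WM} we have $B_iAB_j=B_iJB_j$ for $i\neq j$, so $B_{i_1}JB_{i_2}\cdots JB_{i_r}\neq0$. Thus $D=B_{i_1}\oplus\dots\oplus B_{i_r}$ is admissible, and $\dim D\leq d$ by Theorem~\ref{GZ}.

Consequently, every tuple in $\Omega$ can be produced as follows. Choose one of the at most $2^k$ admissible subalgebras $D$, choose $q$ of the $n$ positions, fill these from $\mathcal B$, and fill the other $n-q$ positions from $\mathcal B\cap D$, which has at most $d$ elements. By \eqref{support},
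\begin{equation}\label{bound}
c_n(A)\leq c_n^L(A)\leq 2^k(\dim A)^{q+1}\binom nq\,d^{\,n-q}.
\end{equation}
The $n$th roots of both outer terms tend to $d$. Hence $\exp^L(A)$ exists and equals $d$.
\end{proof}

The inequalities \eqref{bound} also give the following criterion (compare \cite{RSV}).

\begin{corollary}\label{poly}
The sequence $c_n^L(A)$ is polynomially bounded if and only if $\exp(A)\leq1$.
\end{corollary}

\begin{remark}
The count uses the action only through Lemma~\ref{ideals}. So \eqref{bound} remains true if $U(L)$ is replaced by any unital algebra of linear operators on $A$ that preserves $J$ and each $I_i$. This condition can fail for automorphisms and involutions. For example, the exchange map of $F\oplus F$ swaps $I_1$ and $I_2$, and it raises the exponent from $1$ to $2$.
\end{remark}

\section{Differential varieties of polynomial growth}\label{application}

We close with the application to solvable Lie algebras. Write $\var^L(A)$ for the class of $L$-algebras satisfying all differential identities of $A$. It is closed under direct products, $L$-invariant subalgebras and quotients by $L$-ideals.

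Let $UT_t$ be the algebra of upper triangular $t\times t$ matrices. For a Lie homomorphism $\lambda\colon L\to F$, let $UT_2^\lambda$ denote $UT_2$ with the action
\[
e_{11}^\delta=e_{22}^\delta=0,\qquad e_{12}^\delta=\lambda(\delta)e_{12}\qquad(\delta\in L).
\]
In \cite{Riz} this $L$-algebra is called $UT_2$ if $\lambda=0$, and $UT_2^\varepsilon$ otherwise.

We use Lie's theorem \cite[Section 4.1]{Hum}: over an algebraically closed field of characteristic zero, a solvable Lie algebra of operators on a non-zero finite dimensional space is upper triangular in some basis. In particular, it has a common eigenvector.

\begin{theorem}[{compare \cite[Theorem 5.4]{Riz}}]\label{solvable}
Let $F$ be algebraically closed and $L$ solvable. Then $c_n^L(A)$ is polynomially bounded if and only if $\var^L(A)$ contains none of the algebras $UT_2^\lambda$.
\end{theorem}

\begin{proof}
If $UT_2^\lambda\in\var^L(A)$, then $c_n^L(A)\geq c_n(UT_2)$, and $\exp(UT_2)=2$ by Theorem~\ref{GZ}. Conversely, suppose that $c_n^L(A)$ is not polynomially bounded. Then $\exp(A)\geq2$ by Corollary~\ref{poly}.

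Suppose first that $A/J$ has a simple component $M_t(F)$ with $t\geq2$. This component is $L$-invariant, by Lemma~\ref{ideals} applied to $A/J$. All its derivations are inner, so $L$ acts on it by commutators with a solvable subalgebra of $\mathfrak{sl}_t(F)$. By Lie's theorem a conjugate of $UT_t$ is $L$-invariant, and we replace $A$ by it. In every case, therefore, we may assume that $B_i=Fe_i$ for idempotents $e_1,\dots,e_k$ and, by Theorem~\ref{GZ}, that $e_1Je_2\neq0$. Since $A/J\cong F^k$ has no non-zero derivations, $e_i^\delta\in J$ for all $\delta\in L$.

Choose $0\neq j\in e_1Je_2$, and $m\geq1$ with $j\in J^m\setminus J^{m+1}$. We use the standard way of realizing a split extension inside a variety. Put
\[
R=\{(a,b)\in A\times A\mid a-b\in J^m\},\qquad N=\{(a,b)\in J\times J\mid a-b\in J^{m+1}\}.
\]
The identity $aa'-bb'=(a-b)a'+b(a'-b')$ shows that $R$ is a subalgebra of $A\times A$ and that $N$ is an ideal of $R$. Both are $L$-invariant, because the powers of $J$ are. Hence $C=R/N\in\var^L(A)$.

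The elements $f_i=(e_i,e_i)+N$ are orthogonal idempotents of $C$. They are annihilated by $L$, since $(e_i^\delta,e_i^\delta)\in N$. So $f_1Cf_2$ is $L$-invariant, and it contains $(j,0)+N\neq0$. By Lie's theorem there are $0\neq v\in f_1Cf_2$ and a Lie homomorphism $\lambda\colon L\to F$ with $v^\delta=\lambda(\delta)v$ for all $\delta\in L$. Then $f_1,f_2,v$ span an $L$-invariant subalgebra of $C$ isomorphic to $UT_2^\lambda$.
\end{proof}

\begin{remark}
The arXiv version of \cite{Riz} states this characterization over every field of characteristic zero. Unlike Theorem~\ref{main}, however, it needs a hypothesis on the field. Let $F=\mathbb R$, $L=\mathbb R\delta$ and
\[
A=\begin{pmatrix}\mathbb R&\mathbb C\\0&\mathbb R\end{pmatrix},
\]
where $\delta$ annihilates the diagonal and multiplies the corner by $\sqrt{-1}$. Since $A$ contains $UT_2$ as an ordinary subalgebra, its codimensions grow exponentially. But $A$ satisfies $[x,y]^{\delta^2}+[x,y]\equiv0$, and no $UT_2^\lambda$ does, because $\lambda(\delta)^2+1\neq0$ in $\mathbb R$.
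\end{remark}

\end{document}
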